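# The minimax rate for extreme conditional quantiles with a functional covariate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardes and Girard proved asymptotic normality of kernel estimators of extreme conditional quantiles under a bandwidth condition that costs a factor $\log(1/\alpha)$. We show that their rate is not optimal in their model, and we determine the optimal rate. Our upper and lower bounds are non-asymptotic. They match up to absolute constants for every covariate distribution on a semi-metric space, at every extreme level where consistent estimation is possible. The optimal estimator takes successive empirical quantiles of nearest exceedances, and it can be tuned to be asymptotically normal at any rate slower than the minimax rate.

## 1. Known results and what is new

Let $\bar F(y|z)=P(Y>y\mid X=z)$, where $X$ takes values in a semi-metric space $(\mathcal X,d)$. Fix $x\in\mathcal X$, let $q(\alpha|x)$ be the quantile exceeded with conditional probability $\alpha$, and put $\varphi(h)=P(d(x,X)\le h)$. Gardes and Girard [1] assume:

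**(A.1)** $\bar F(y|z)=c(z)\exp\{-\int_1^y(1/\gamma(z)-\varepsilon(v|z))\,dv/v\}$, where $|\varepsilon(\cdot|z)|$ is continuous and ultimately decreases to $0$.

**(A.2)** The functions $\log c$, $1/\gamma$ and $\varepsilon(v|\cdot)$ are Lipschitz, uniformly in $v$.

We read (A.2) for all $v\ge1$, as it is used in the proof of Lemma 1 of [1].

Put $\sigma_n=(n\alpha_n\varphi(h))^{-1/2}$. Theorem 2 of [1] shows that the kernel estimator of $q(\alpha_n|x)$ has an asymptotically normal relative error of order $\sigma_n$, provided that
$$\sigma_n\to0,\qquad h\log(1/\alpha_n)=o(\sigma_n).\tag{1}$$
If also $\varepsilon(q(\alpha_n|x)|x)=o(\sigma_n)$, Theorems 3 and 4 of [1] give the rate $\sigma_n$ for $\gamma(x)$. They give the rate $\sigma_n\log(\alpha_n/\beta_n)$ for the Weissman estimator of $q(\beta_n|x)$.

Later work covers other domains of attraction [2, 3], integrated Weissman estimators [4] and dependent data [5, 6]. These methods use one neighbourhood of $x$ for all levels. Their bias is controlled through the variation of the tail over that neighbourhood, which in this model has order $h\log(1/\alpha_n)$. See, for example, [2, Theorem 1] and [6, Lemma 1].

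Faster rates are known under additional smoothness or structure [5, 7, 8]. Without covariates, minimax rates for the tail index are classical [9]. I know of no minimax theorem for extreme conditional quantiles in the model (A.1)–(A.2), even on $\mathbb R^p$.

This paper proves the following.

1. **The minimax rate for every design** (Theorem 1). In particular, we obtain a necessary and sufficient condition for consistent estimation of an extreme conditional quantile.
2. **Asymptotic normality at every slower rate** (Theorem 2). When $h\log(1/\alpha_n)\to0$, the bias condition in (1) becomes $h=o(\sigma_n)$. This holds for the tail index in every design, and for quantiles in doubling designs.
3. **Bounds uniform in $x$**, a problem raised in [1, Section 6], and adaptation to an unknown second-order rate (Section 8).

The table gives examples, proved in Section 7. Every rate permitted by the conditions of [1] is slower than the entry in the third column. The tail index rows assume $|\varepsilon(q(\alpha|x)|x)|=O(\alpha^\rho)$, and $\omega=\rho/(1+\rho(p+2))$. The quantile rows assume no second-order rate.

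| Design | Target | Limit of [1] | Minimax rate |
|---|---|---|---|
| $\varphi(h)\asymp h^p$ | tail index | $(\log^p n/n)^{\omega}$ | $n^{-\omega}$ |
| $\varphi(h)\asymp h^p$ | quantile of order $\alpha$ | $\big(\frac{\log^p(1/\alpha)}{n\alpha}\big)^{1/(p+2)}$ | $(n\alpha)^{-1/(p+2)}+\big(\frac{\log^p(1/\alpha)}{n\alpha}\big)^{1/2}$ |
| $-\log\varphi(h)\asymp h^{-\nu}$ | tail index | $(\log n)^{-1/\nu}\log\log n$ | $(\log n)^{-1/\nu}$ |
| the same, with $\nu<1$ | quantile with $\log(n\alpha)=(\log n)^\theta$, $\theta<1$ | $(\log n)^{1-\theta/\nu}$, for $\theta>\nu$ | $(\log n)^{\theta-\theta/\nu}$, for $\theta>\frac{\nu}{1+\nu}$ |

In the last row, no estimator is uniformly consistent when $\theta<\nu/(1+\nu)$.

The gain uses the Lipschitz continuity of $\varepsilon$ in (A.2). We make no claim for dependent data, or for models that only bound the oscillation of $\log\bar F(y|\cdot)/\log y$.

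## 2. Main results

### The model

The pairs $(X_i,Y_i)$, $i\le n$, are independent. The laws of the $X_i$, called the *design*, are arbitrary and may be point masses. Given $X_i=z$, the response $Y_i>0$ has a continuous, positive survival function $\bar F(\cdot|z)$. Write
$$\Lambda(y|z)=-\log\bar F(y|z),\qquad \Lambda(y,y'|z)=\Lambda(y'|z)-\Lambda(y|z),\qquad q_T=q(e^{-T}|x).$$

Fix an integer $t_0\ge1$ and a nonincreasing function $A:[t_0,\infty)\to(0,1]$. The class $\mathcal P$ consists of the conditional laws for which $\bar F(\cdot|x)$ is regularly varying with some index $-1/\gamma<0$ and, for all $0\le y<y'$,
$$|\Lambda(y,y'|z)-\Lambda(y,y'|x)|\le d(x,z)\max\{1,\Lambda(y,y'|x)\}\quad\text{for all }z,\tag{L}$$
$$|\log(y'/y)-\gamma\Lambda(y,y'|x)|\le\gamma A(\Lambda(y|x))\,\Lambda(y,y'|x)\quad\text{if }\Lambda(y|x)\ge t_0.\tag{T}$$

**This contains the model of [1],** after multiplying $d$ by a constant. Indeed, for large $y$ we have $|\varepsilon(y|x)|\le1/(2\gamma)$, and so $\log(y'/y)\le2\gamma\Lambda(y,y'|x)$. The left side of (T) equals $\gamma|\int_y^{y'}\varepsilon(v|x)\,dv/v|$. Hence (T) holds for large $t_0$ whenever $A(t)\ge2\gamma|\varepsilon(q_t|x)|$.

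For $y\ge1$, (A.2) bounds the left side of (L) by a constant times $d(x,z)\log(y'/y)$. Moreover, $\log(y'/y)$ is at most a constant times $\max\{1,\Lambda(y,y'|x)\}$.

Finally, replace each response below $1$ by an independent uniform variable on $(0,1)$. This leaves the tail unchanged. On $[0,1]$ it gives $\bar F(y|z)=1-y+yc(z)$, whose logarithm is $1$-Lipschitz in $\log c(z)$. So (L) holds for all $y\ge0$.

### The estimator

Choose an anchor level $t\ge t_0+1$, and put $J=\lceil t\rceil$ and $b=t/J\in[1/2,1]$. Choose positive integers $k_1,\dots,k_{J+1}$ and set $S_0=0$. Ties in distance are broken by index.

* **Stage $j\le J$.** Among the observations with $Y_i>S_{j-1}$, select the $k_j$ nearest to $x$. Let $S_j$ be the $(\lfloor k_je^{-b}\rfloor+1)$-th largest selected response.
* **Stage $J+1$.** Among the observations with $Y_i>S_J$, select the $k_{J+1}$ nearest to $x$. Let $\hat\gamma$ be the average of their values $\log(Y_i/S_J)$.

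If there are too few exceedances, put $S_j=S_{j-1}$ or $\hat\gamma=1$. For $T\ge t$ define
$$\hat q_T=S_J\,e^{\hat\gamma(T-t)}.$$

The last step is the method of Hill and Weissman [10]. Reaching a rare level through successive empirical quantiles is the idea of multilevel splitting in rare-event simulation [11]. Here it allows the neighbourhood of $x$ to change with the level.

### The rate

Put $\delta_i=d(x,X_i)$ and
$$N_j(h)=\sum_{i=1}^n\mathbb E\big[e^{-(1+\delta_i)j}\,\mathbf 1\{\delta_i\le h\}\big].$$
This is the least expected number of exceedances of level $j$ within distance $h$ that (L) allows. For a confidence parameter $u\ge1$, define
$$a_j=\min_{h\ge0}\Big\{h+\sqrt{\frac u{N_j(h)}}\Big\},\qquad R_J=\min_{h_1,\dots,h_J\ge0}\Big\{\sum_{j\le J}h_j+\Big(\sum_{j\le J}\frac u{N_j(h_j)}\Big)^{1/2}\Big\}.$$
The minima exist because $N_j$ is nondecreasing and right-continuous. Since $a_j\ge(e^j/n)^{1/2}$, the integer
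$$m=\min\{j\ge t_0:\ a_j\ge A(j)\}$$
is finite. It is the level at which extrapolation should begin.

We assume throughout that $m\ge t_0+2$. For i.i.d. covariates with $x$ in their support and fixed $u$, this holds for all large $n$. For $T\ge t_0+1$ put
$$R=R_{\lceil T\rceil\wedge m},\qquad \Psi(T)=\min(1,R)+(T-m)_+\,a_m .$$

**Theorem 1.** There are absolute constants $c,C>0$ such that the following hold.

(a) There is a choice of $t$ and $(k_j)$, depending only on the design, $A$, $T$ and $u$, such that for all $1\le w\le1/(150R)$,
$$\sup_{\mathcal P}P\big(|\log(\hat q_T/q_T)|>Cw\gamma\Psi(T)\big)\le6e^{-w^2u}.$$

(b) Every estimator $\tilde q$ satisfies
$$\sup_{\mathcal P}P\big(|\log(\tilde q/q_T)|\ge c\gamma\Psi(T)\big)\ge\tfrac14e^{-u}.$$
This remains true if the supremum is restricted to laws satisfying (A.1)–(A.2) with Lipschitz constants at most $1$.

(c) Both statements hold for the absolute error in estimating $\gamma$, with $a_m$ in place of $\Psi(T)$ and $R_m$ in place of $R$.

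Take $u=1$. Then $q_T$ can be estimated consistently, uniformly over $\mathcal P$ for the loss $|\log(\tilde q/q_T)|/\gamma$, **if and only if** $\Psi(T)\to0$. In that case $\Psi(T)$ is the minimax rate.

The theorem also applies conditionally on the covariates. The $N_j$ are then computed from the data, so the law of $X$ need not be known.

Call $(h_j,k_j)_{j\le J+1}$ *admissible* if $1\le k_j\le\lceil N_j(h_j)/2\rceil$ for every $j$. Write
$$B=\sum_{j\le J}h_j,\qquad V=\sum_{j\le J}\frac1{k_j},\qquad h_*=h_{J+1},\qquad k_*=k_{J+1}.$$
When only $\hat q_t$ is needed, stage $J+1$ and all conditions on $h_*,k_*$ are omitted.

**Theorem 2.** Let the design, the law in $\mathcal P$, the levels $T\ge t$ and an admissible tuning depend on $n$. In (a) and (b), assume that $B+V+h_*+1/k_*+A(t-1)\to0$.

(a) If $\sqrt{k_*}\,(h_*+A(t-1))\to0$, then $\sqrt{k_*}\,(\hat\gamma/\gamma-1)\Rightarrow\mathcal N(0,1)$.

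(b) Put $s^2=(e^b-1)V+(T-t)^2/k_*$. If $B+(T-t)(h_*+A(t-1))=o(s)$, then
$$\frac{\log(\hat q_T/q_T)}{\gamma s}\Rightarrow\mathcal N(0,1).$$

(c) Take $u=1$ and suppose $A(T-1)\to0$. For every sequence $s_n\to0$ with $\Psi(T)=o(s_n)$, there is a tuning for which
$$\frac{\hat q_T/q_T-1}{\gamma s_n}\Rightarrow\mathcal N(0,1).$$

## 3. Properties of the rate

**Lemma 3.**

(i) The sequences $a_j$ and $R_j$ are nondecreasing, $a_j\le R_j$, and $R_{j+1}\le R_j+a_{j+1}$.

(ii) If $a_j\le1$, then $a_{j+1}\le ea_j$ and $R_{j+1}\le4R_j$.

(iii) If $0<r\le R_J$, there are numbers $0<g_j\le a_j$ with
$$\sum_{j\le J}g_j=r/2,\qquad\sum_{j\le J}g_j^2N_j(g_j-)\le u.$$

*Proof.* Part (i) follows from $N_{j+1}\le N_j$ and the subadditivity of the square root. For (ii), the minimiser $h$ defining $a_j$ is at most $1$, so $N_{j+1}(h)\ge e^{-2}N_j(h)$. The bound on $R_{j+1}$ then follows from (i).

For (iii), let $\ell_j=\min\{h:hN_j(h)\ge2u/r\}$ and $L=\sum_{j\le J}\ell_j$. Taking $h_j=\ell_j$ in the definition of $R_J$ gives $r\le L+\sqrt{rL/2}$. Hence $L\ge r/2$.

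Put $g_j=r\ell_j/(2L)\le\ell_j$. Then $\sum g_j=r/2$ and $g_jN_j(g_j-)\le2u/r$, which gives the displayed inequality.

Suppose that $g_j>a_j$. The minimiser $h\le a_j$ defining $a_j$ would give $N_j(g_j-)\ge N_j(h)\ge u/a_j^2$. Then $g_j^2N_j(g_j-)>u$, a contradiction. ∎

Part (iii) is a duality between bias–variance bounds and testing, in the spirit of Donoho [12]. From the definition of $m$ we also have
$$a_j<A(m-1)\le1\quad(j\le m-1),\qquad A(m)\le a_m.\tag{2}$$

## 4. A finite-sample expansion

We use two standard facts about independent standard exponential variables $E_l$.

First, for weights $w_l\ge0$, with probability at least $1-2e^{-u}$,
$$\max_r\Big|\sum_{l\le r}w_l(E_l-1)\Big|\le\Big(2u\sum w_l^2\Big)^{1/2}+u\max w_l.\tag{3}$$
This is the sub-gamma bound [13, Section 2.4] combined with Doob's inequality.

Second, by Rényi's representation, the $(\lfloor k_je^{-b}\rfloor+1)$-th largest of $k_j$ standard exponentials has the same law $H_j$ as
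$$\sum_{l=\lfloor k_je^{-b}\rfloor+1}^{k_j}E_l/l.$$
All weights here are at most $e/k_j$. Comparing sums with integrals over $[k_je^{-b},k_j]$ shows that the mean $\mu_j$ and variance $v_j$ of $H_j$ satisfy
$$|\mu_j-b|\le e/k_j,\qquad|v_j-(e^b-1)/k_j|\le e^2/k_j^2.\tag{4}$$

**Proposition 4.** Take a law in $\mathcal P$ and an admissible tuning with all $h_j\le1/2$. On an extension of the probability space there are independent variables $M_1,\dots,M_J,\bar E$ with the following properties. Each $M_j$ has law $H_j$, and $\bar E$ is distributed as the mean of $k_*$ standard exponentials. Put $W=\sum_{j\le J}(M_j-\mu_j)$. For every $u\ge1$:

(i) If $B+\sqrt{uV}\le1/14$, then with probability at least $1-3e^{-u}$,
$$|W|\le7\sqrt{uV},\qquad\big|\gamma^{-1}\log(S_J/q_t)-W\big|\le12B+6V+A(t-1)|W|.$$

(ii) If also $h_*+\sqrt{u/k_*}\le1/14$, then with probability at least $1-6e^{-u}$ we have in addition
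$$|\bar E-1|\le2\sqrt{u/k_*},\qquad|\hat\gamma/\gamma-\bar E|\le6\,(h_*+A(t-1)).$$

*Proof.* **Step 1: the law of the exceedances.** Let $I_j=\{i:Y_i>S_j\}$. Let $\mathcal F_j$ be generated by the covariates and the variables $Y_i\mathbf 1\{Y_i\le S_j\}$. We have $S_j=\max_{l\notin I_j}Y_l$, with $\max\emptyset=0$.

The values $S_1,\dots,S_j$ do not change if the responses exceeding $S_j$ are moved within $(S_j,\infty)$. Hence $(\mathcal F_j)$ is a filtration. For the same reason, for each fixed set $I$, the event $\{I_j=I\}$ is the intersection of an event determined by the covariates and $(Y_l)_{l\notin I}$ with
$$\bigcap_{i\in I}\Big\{Y_i>\max_{l\notin I}Y_l\Big\}.$$
So, given $\mathcal F_j$, the responses indexed by $I_j$ are independent, and each has its original conditional law conditioned to exceed $S_j$. Equivalently, the variables $\Lambda(S_j,Y_i|X_i)$, $i\in I_j$, are conditionally independent standard exponentials.

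**Step 2: coupling.** Call stage $j$ *good* if at least $k_j$ indices in $I_{j-1}$ have $\delta_i\le h_j$. This event belongs to $\mathcal F_{j-1}$. Put $D_j=\Lambda(S_{j-1},S_j|x)$ and $f_\pm(v)=v\pm h_j\max(1,v)$. Both functions $f_\pm$ are continuous and increasing.

At a good stage, (L) shows that each selected observation satisfies
$$f_-\big(\Lambda(S_{j-1},Y_i|x)\big)\le\Lambda(S_{j-1},Y_i|X_i)\le f_+\big(\Lambda(S_{j-1},Y_i|x)\big).\tag{5}$$
These inequalities pass to order statistics. Let $G_j$ be the conditional distribution function of $D_j$ given $\mathcal F_{j-1}$. By Step 1, at a good stage the quantile functions satisfy
$$f_-\circ G_j^{-1}\le H_j^{-1}\le f_+\circ G_j^{-1}.$$

Enlarge $\mathcal F_j$ by auxiliary independent uniform variables $\xi_1,\dots,\xi_j$, and form the randomised probability integral transform
$$U_j=G_j(D_j-)+\xi_j\{G_j(D_j)-G_j(D_j-)\}.$$
It is uniform, independent of $\mathcal F_{j-1}$ and $\mathcal F_j$-measurable. Also $D_j=G_j^{-1}(U_j)$ almost surely. Thus the variables $M_j=H_j^{-1}(U_j)$ are independent with laws $H_j$.

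At a good stage, $|M_j-D_j|\le h_j\max(1,D_j)$. Since $h_j\le1/2$, this implies $\max(1,D_j)\le2\max(1,M_j)$, and therefore
$$|M_j-D_j|\le2h_j\max(1,M_j).\tag{6}$$

Let $\bar E$ be the mean of $E_i=\Lambda(S_J,Y_i|X_i)$ over the observations selected at stage $J+1$. If there are too few exceedances, use fresh exponentials. By Step 1, $\bar E$ has the stated law and is independent of $\mathcal F_J$.

**Step 3: all stages are good.** Let
$$Z_j=\#\{i:\delta_i\le h_j,\ \Lambda(Y_i|x)>j\}.$$
Apply (L) with $y=0$ and $y'=\max\{v:\Lambda(v|x)\le j\}$. This gives $\mathbb EZ_j\ge N_j(h_j)$.

For $j\le J$ we have $k_j\ge1/V\ge196u$, so admissibility implies $N_j(h_j)\ge k_j$. Chernoff's bound yields
$$P(Z_j<k_j)\le P\big(Z_j<N_j(h_j)/2\big)\le e^{-k_j/8}\le16e^{-u}/k_j.\tag{7}$$
These probabilities sum to at most $16Ve^{-u}\le e^{-u}$.

Put $W_j=\sum_{l\le j}(M_l-\mu_l)$. By (3), outside an event of probability $2e^{-u}$,
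$$\max_{j\le J}|W_j|\le e\sqrt{2uV}+euV\le7\sqrt{uV}\le1/2.$$
Work on the event where this holds and $Z_j\ge k_j$ for all $j\le J$. On it, $M_j\le\mu_j+1\le3$.

Stage 1 is good because $Z_1\ge k_1$. Suppose that stages $1,\dots,j$ are good, and put $\tau_j=\Lambda(S_j|x)$. By (4) and (6),
$$|\tau_j-jb-W_j|\le6B+3V,\qquad|\tau_j-jb|\le10(B+\sqrt{uV})\le1.\tag{8}$$
Thus $\tau_j\le j+1$, and every observation counted by $Z_{j+1}$ exceeds $S_j$. So stage $j+1$ is good whenever $Z_{j+1}\ge k_{j+1}$. By induction, (8) holds for $j=J$.

Since $\tau_J\ge t-1\ge t_0$, condition (T) gives
$$|\gamma^{-1}\log(S_J/q_t)-(\tau_J-t)|\le A(t-1)\,|\tau_J-t|.$$
Together with (8) and $A\le1$, this proves (i).

**Step 4: the last stage.** Under the assumption of (ii), (7) also holds for $j=J+1$. By (7) and (3), outside a further event of probability $3e^{-u}$, stage $J+1$ is good and $|\bar E-1|\le2\sqrt{u/k_*}\le1$.

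For a selected observation put $\Delta_i=\Lambda(S_J,Y_i|x)$. By (5),
$$\Delta_i\le2(1+E_i),\qquad|\Delta_i-E_i|\le2h_*(1+E_i).$$
By (T), $|\gamma^{-1}\log(Y_i/S_J)-\Delta_i|\le A(t-1)\Delta_i$. Averaging over the selected observations proves (ii). ∎

Applying (T) to $q_t$ and $q_T$ also gives
$$\Big|\gamma^{-1}\log\frac{\hat q_T}{q_T}-\gamma^{-1}\log\frac{S_J}{q_t}-(T-t)\Big(\frac{\hat\gamma}\gamma-1\Big)\Big|\le(T-t)A(t).\tag{9}$$

## 5. Upper bounds and asymptotic normality

**Proof of the upper bounds in Theorem 1.** Take $t=\min(T,m+1)$. For the tail index, take $t=m+1$. Let $h_1,\dots,h_J$ attain $R_J$, let $h_{J+1}$ attain $a_{J+1}$, and put $k_j=\lceil N_j(h_j)/2\rceil$. We apply Proposition 4 with $w^2u$ in place of $u$.

By Lemma 3,
$$B+w\sqrt{uV}\le\sqrt2\,wR_J\le4\sqrt2\,wR\le1/14.$$
Part (i) of the proposition gives $|\log(S_J/q_t)|\le Cw\gamma R$. This settles the quantile bound when $T\le m+1$.

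When $t=m+1$, Lemma 3 also gives
$$h_*+w\sqrt{u/k_*}\le\sqrt2\,wa_{m+2}\le\sqrt2\,e^2wa_m\le1/14.$$
By (2), $A(t-1)\le a_m$. Part (ii) therefore gives $|\hat\gamma-\gamma|\le Cw\gamma a_m$. Now (9) gives the quantile bound, simultaneously for all $T\ge m+1$. ∎

**Proof of Theorem 2.** Apply Proposition 4 with $u\to\infty$ slowly enough that its assumptions hold. Part (a) follows from the central limit theorem for $\bar E$.

For (b), note that $V=o(s)$ and $W=O_P(s)$. The proposition and (9) give
$$\gamma^{-1}\log(\hat q_T/q_T)=W+(T-t)(\bar E-1)+o_P(s).$$
The leading term is distributed as a weighted sum of independent centred exponentials. By (4), its variance is $s^2(1+o(1))$. Its largest weight is at most $\max\{eV,(T-t)/k_*\}=o(s)$. Lyapunov's theorem proves (b).

For (c), take $t=T$ if $T\le m+2$, and $t=m+1$ otherwise. In both cases $A(t-1)\to0$; in the second this follows from $A(m)\le a_m\le\Psi(T)$. Choose $(h_j,k_j)$ as in the preceding proof, and let $s_0$ be the resulting value of $s$. By Lemma 3, both $s_0$ and $B+(T-t)(h_*+A(t-1))$ are $O(\Psi(T))$.

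Put $\vartheta=(s_0/s_n)^2\to0$ and replace each $k_j$ by $\lceil\vartheta k_j\rceil$. The tuning remains admissible. At every stage that is used, $1/(\vartheta k_j)\le2s_n^2\to0$. Rounding is therefore negligible, and the new value of $s$ is asymptotic to $s_n$. Apply (b) and the delta method. ∎

## 6. Lower bounds

Let $g:[0,\infty)\to[0,1]$ be continuous and eventually constant. Under $P_g$, given $X=z$, let $\log Y$ be nonnegative with hazard rate
$$\lambda_g(s|z)=1+\max\{g(s),d(x,z)\}.$$
Since $|\lambda_g(s|z)-\lambda_g(s|x)|\le d(x,z)$ and $\lambda_g\ge1$, condition (L) holds. Conditions (A.1)–(A.2) hold with
$$c(z)=1,\qquad1/\gamma(z)=\lambda_g(\infty|z),\qquad\varepsilon(e^s|z)=\lambda_g(\infty|z)-\lambda_g(s|z),$$
and these functions are $1$-Lipschitz in $z$. Write $P_0$ for the case $g=0$. It belongs to $\mathcal P$ and has $\gamma=1$ and $\log q_T=T$.

Under $P_g$ we have $\Lambda(e^s|x)=s+\int_0^sg$, whose derivative is at most $2$. Hence
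$$T-\log q_T\ge\tfrac12\int_0^Tg.\tag{10}$$

For two laws with hazard rates $\lambda_0$ and $\lambda_1$, the Kullback–Leibler divergence is
$$\int_0^\infty\{\lambda_1-\lambda_0-\lambda_0\log(\lambda_1/\lambda_0)\}(s)\,e^{-\int_0^s\lambda_0}\,ds.$$
When $\lambda_1\ge\lambda_0\ge1$, the term in braces is at most $(\lambda_1-\lambda_0)^2/2$. For the whole sample this gives
$$\mathrm{KL}(P_0,P_g)\le\frac12\sum_i\mathbb E\int_0^\infty(g(s)-\delta_i)_+^2\,e^{-(1+\delta_i)s}\,ds.\tag{11}$$

We use the following form of the two-point bound [14, Theorem 2.2]. If $\mathrm{KL}\le u$ and a parameter differs by $\Delta$ between the two laws, then every estimator errs by at least $\Delta/2$ with probability at least $e^{-u}/4$ under one of them.

**First alternative.** Let $K=\lfloor T\rfloor\wedge(m-2)\ge1$ and $r=\min(1,R_K)$. By (2) and Lemma 3(ii), $r\ge\min(1,R)/16$.

Take $g_1,\dots,g_K$ from Lemma 3(iii). On each interval $[j-1,j]$ with $j\le K$, let $g$ be the tent function of height $g_j/2$. Set $g=0$ elsewhere. Then $\gamma=1$ and $\int_0^Tg=r/8$.

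For $y=e^s$ and $y'=e^{s'}$, the left side of (T) is $\int_s^{s'}g$. It vanishes if $s\ge K$. If $s<K$, then $\Lambda(y|x)\le K+1\le m-1$, while $g\le A(m-1)$ by (2). Hence $P_g\in\mathcal P$.

Only observations with $\delta_i<g_j\le1$ contribute to (11) on $[j-1,j]$. Therefore
$$\mathrm{KL}(P_0,P_g)\le\frac{e^2}8\sum_{j\le K}g_j^2N_j(g_j-)\le u.$$
By (10), the two values of $\log q_T$ differ by at least $r/16\ge\min(1,R)/256$.

**Second alternative.** Let $\eta=a_{m-2}/2$. By (2) and Lemma 3(ii),
$$a_m/(2e^2)\le\eta\le A(m-1)/2.$$
Let $g$ be $0$ on $[0,m-2]$, equal to $\eta$ on $[m-3/2,\infty)$, and linear in between. Now $\gamma=1/(1+\eta)$.

The left side of (T) is $\gamma\int_s^{s'}(\eta-g)$. It vanishes if $s\ge m-3/2$. Otherwise $\Lambda(e^s|x)\le m-1$, and (T) follows from $\eta\le A(m-1)$. Hence $P_g\in\mathcal P$.

The definition of $a_{m-2}$ gives $2\eta\le\eta+(u/N_{m-2}(\eta))^{1/2}$. So (11) yields
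$$\mathrm{KL}(P_0,P_g)\le\tfrac12\eta^2N_{m-2}(\eta)\le u.$$
The two tail indices differ by at least $\eta/2$. By (10), the two values of $\log q_T$ differ by at least $\eta(T-m)_+/2$.

All these laws have $\gamma\le1$. The second alternative proves the lower bound in Theorem 1(c). Choosing the alternative that corresponds to the larger term of $\Psi(T)$ proves Theorem 1(b). ∎

## 7. Comparison with the kernel method

In this section the covariates are i.i.d. and $u=1$. Constants may depend on the law of $X$ and on $A$.

### The bandwidth condition

Suppose that $\sigma_n\to0$ and $h\log(1/\alpha_n)\to0$. Both follow from (1). Then
$$N_j(r)\asymp ne^{-j}\varphi(r)\qquad\text{for }r\le h,\ j\le\log(1/\alpha_n)+3.$$
Take $k_j=\lceil N_j(h_j)/2\rceil$. Use the anchor $t=\log(1/\alpha_n)$ to estimate $q(\alpha_n|x)$, and $t=\log(1/\alpha_n)+1$ for the tail index and for extrapolation.

With all $h_j=h$, we get $V\asymp1/k_*\asymp\sigma_n^2$ and $B\asymp h\log(1/\alpha_n)$. Theorem 2 then gives all the rates of [1] under the conditions of [1]. For the tail index, it needs only $h=o(\sigma_n)$ in place of the bias condition in (1).

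Suppose also that the design is doubling, so that $\varphi(r)\gtrsim(r/h)^p\varphi(h)$ for some $p>0$ and all $r\le h$. Take $h_j=he^{-(J-j)/(2p)}$ for $j\le J$, and $h_*=h$. Then $N_j(h_j)\gtrsim\sigma_n^{-2}e^{(J-j)/2}$. So we still have $V\asymp\sigma_n^2$, but now $B=O(h)$. The condition $h=o(\sigma_n)$ thus suffices for quantiles too.

For the kernel estimator, the logarithm is a real bias. Under $P_0$, a weighted average of the indicators $\mathbf 1\{Y_i>q_T\}$ has conditional mean $e^{-T}$ times the same average of the $e^{-\delta_iT}$.

### Polynomial small balls

Let $\varphi(h)\asymp h^p$ on $(0,1]$. Then
$$N_j(h)\asymp ne^{-j}\min(h,1/j)^p.$$
For the lower bound, restrict to $\delta_i\le\min(h,1/j)$. For the upper bound, use $\varphi(h)\lesssim h^p$ and $\mathbb Ee^{-j\delta_1}=\int_0^\infty je^{-jr}\varphi(r)\,dr\lesssim j^{-p}$.

Minimising over $h$, and using $a_J\le R_J\le\sum_{j\le J}a_j$, gives
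$$R_J\asymp a_J\asymp(e^J/n)^{1/(p+2)}+(J^pe^J/n)^{1/2}.$$
With $A\equiv1$, this is the second row of the table, whenever the rate tends to $0$.

With $A(t)=e^{-\rho t}$, we get $e^m\asymp n^{1/(1+\rho(p+2))}$ and $R_m\asymp a_m\asymp n^{-\omega}$. This is the first row. Beyond level $m$, the minimax rate for $q_T$ is $n^{-\omega}(1+T-m)$.

In contrast, (1) forces $\sigma_n^{p+2}\gg\log^p(1/\alpha_n)/(n\alpha_n)$. If also $\alpha_n^\rho=o(\sigma_n)$, it forces $\sigma_n\gg(\log^pn/n)^\omega$.

### Exponential small balls

Let $-\log\varphi(h)\asymp h^{-\nu}$ as $h\to0$, as for many Gaussian processes. Put $L_j=\log n-j$. We claim that if $L_J\to\infty$ and $J=o(L_J^{1+1/\nu})$, then
$$\min(1,R_J)\asymp\min\Big(1,\sum_{j\le J}L_j^{-1/\nu}\Big),\qquad a_J\asymp L_J^{-1/\nu}.\tag{12}$$

For the upper bounds, take $h_j=C'L_j^{-1/\nu}$ with $C'$ large. Eventually $\varphi(h_j)\ge e^{-L_j/4}$ and $jh_j\le L_j/4$ for all $j\le J$. Then $N_j(h_j)\ge e^{L_j/2}$, and the square-root terms are negligible. For the lower bounds, $N_j(h)\ge1$ forces $\varphi(h)\ge e^{-L_j}$, and hence $h\gtrsim L_j^{-1/\nu}$. This proves (12).

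With $A(t)=e^{-\rho t}$, (12) gives $m\asymp\log\log n$, $R_m\to0$ and
$$a_m\asymp(\log n)^{-1/\nu},\qquad\Psi(T)\asymp T(\log n)^{-1/\nu}.$$
This is the third row. It also shows that $q(\beta_n|x)$ can be estimated uniformly consistently exactly when $\log(1/\beta_n)=o((\log n)^{1/\nu})$.

Now take $A\equiv1$, $\nu<1$ and $J=\lceil\log(1/\alpha)\rceil$, with $L_J\sim(\log n)^\theta$ and $0<\theta<1$.

* If $\theta>\nu/(1+\nu)$, then (12) gives $\Psi\asymp L_J^{1-1/\nu}$. This is the fourth row.
* If $\theta<\nu/(1+\nu)$, put $r=J^{-1/(1+\nu)}$. Then $\sup_hN_J(h)\le e^{L_J}\{\varphi(r)+e^{-Jr}\}\to0$. So eventually $m\le J$ and $\Psi\ge1$, and uniform consistency is impossible.

Finally, (1) forces $h\gtrsim(\log(n\alpha_n))^{-1/\nu}$ and $\sigma_n\gg h\log(1/\alpha_n)$. Together with $\sigma_n\gg\alpha_n^\rho$ for the tail index, this gives the remaining entries of the third column.

## 8. Uniformity and adaptation

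In this section the tail indices are bounded by a known constant $\bar\gamma$, and $v\ge1$.

**Corollary 5 (uniformity in $x$).** Suppose that the model holds, with the same $A$, at every point of a set $\mathcal X_0$. Let $x_1,\dots,x_K\in\mathcal X_0$ be an $\epsilon$-net of $\mathcal X_0$ with $\epsilon T\le1$. Take $u=v+\log K$, and suppose that the assumptions of Theorem 1(a) hold with $w=1$ at each $x_l$. At each $z$, report the estimate computed at the nearest $x_l$. Then, with probability at least $1-6e^{-v}$,
$$\sup_{z\in\mathcal X_0}\Big|\log\frac{\hat q_T(z)}{q(e^{-T}|z)}\Big|\le\bar\gamma\Big(C\max_l\Psi_{x_l}(T)+2\epsilon T\Big).$$

*Proof.* Apply Theorem 1(a) and a union bound at the net points. Let $d(z,x_l)\le\epsilon$ and $y=q(e^{-T}|z)$. Condition (L) centred at $z$ gives $|\Lambda(y|x_l)-T|\le\epsilon T\le1$. Condition (T) at $x_l$ then gives $|\log(y/q(e^{-T}|x_l))|\le2\bar\gamma\epsilon T$. ∎

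For example, take a density bounded above and below on $[0,1]^p$, $T\le n$, $\epsilon=n^{-2}$ and $v=2\log n$. The quantile rates of Section 7 then hold uniformly in $x$, almost surely, with $n$ replaced by $n/\log n$.

**Corollary 6 (unknown $A$).** Let $n\ge3$ and $u=v+\log\log n$. There is an estimator that uses $t_0$ but not $A$ and has the following property. For every $A$ with $R\le1/150$, its error in estimating $\log q_T$ is at most $2C\bar\gamma\Psi(T)$ with probability at least $1-6e^{-v}$.

*Proof.* We use the intersection-of-intervals form of Lepski's method [15]. Consider the integers $j\in[t_0,\lceil T\rceil]$ with $R_j\le1/150$. There are at most $\log n$ of them, because $R_j\ge(e^j/n)^{1/2}$.

For each such $j$, construct the estimator of Section 5 with $j$ in place of $m$. Centre at its logarithm an interval of half-width $C\bar\gamma\{R_j+(T-j)_+a_j\}$.

The proof of Theorem 1(a) used the definition of $m$ only through $A(m)\le a_m$, and only when $T>m+1$. That inequality holds for every $j\ge m$. So, with probability at least $1-6e^{-v}$, all intervals with $j\ge\lceil T\rceil\wedge m$ contain $\log q_T$.

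Intersect the intervals in decreasing order of $j$ for as long as the intersection is nonempty, and output the midpoint of the last nonempty intersection. On the above event, both the output and $\log q_T$ lie in the interval indexed by $\lceil T\rceil\wedge m$, which has length $2C\bar\gamma\Psi(T)$. ∎
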